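# Discounting the first few bets: a short proof that interval forecasts have precise equivalents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Persiau, De Bock and de Cooman proved that an interval forecast $[p,q]$ has the same random sequences as a precise forecasting system that switches between $p$ and $q$ along a sufficiently random path. Their theorem covers Martin-Löf, weak Martin-Löf, computable and Schnorr randomness. We prove the full theorem from the definitions, using the transformation $T(s)\mapsto\varepsilon^{\min(|s|,N)}T(s)$ for all four notions. The same transformation shows, without any probability theory, that every forecasting system has a precise equivalent.

## 1. What was known and what is new

The randomness notions for interval forecasts used here are due to de Cooman and De Bock [3]. Persiau, De Bock and de Cooman proved the equivalence for computable randomness in [2], and for all four notions in [1, Theorem 24]. The latter is Theorem 1 below. The proof in [1] is the simplest earlier one I know. Their development has three parts.

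1. A betting strategy allowed by the precise system breaks the rules for $[p,q]$ at only finitely many times.
2. The strategy is repaired by overwriting its initial values with $1$ and attaching a rescaled copy of the rest. The junction needs a separate check, and the multiplier there must be rebuilt from the product of all earlier multipliers. Two lemmas [1, Lemmas 25 and 26] show that the result is still effective.
3. To conclude that an equivalent precise system exists [1, Corollary 9], a random switching path must be supplied. This is done with global game-theoretic upper expectations, a monotone convergence theorem for them, and a game-theoretic strong law of large numbers [1, Sections 7 and 8].

We keep the short observation in part 1, which is theirs, and replace parts 2 and 3.

* **A simpler repair (Section 3).** We multiply the capital by a small rational $\varepsilon$ in each of the first $N$ rounds. This rescales both the capital and its multipliers by explicit rationals. There is no junction, and neither effectivity lemma is needed. The resulting proof of Theorem 1 uses no cited result.
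* **Existence from countability alone (Section 4).** A one-paragraph diagonalisation replaces all of part 3. It works for arbitrary forecasting systems, an extension raised as a question at the end of [1].

Section 5 is a supplement. For computable endpoints and three of the four notions, it determines exactly which switching paths work.

Rescaling a strategy and averaging it with a constant are standard martingale devices (see [4]). The diagonalisation is modelled on the textbook construction of a bi-immune set. I have not seen the full text of Persiau's dissertation [5], so I claim no priority for the statement about arbitrary forecasting systems.

## 2. Definitions and statement

The definitions are those of [1], in lighter notation. The letter $s$ denotes a finite binary string, $|s|$ its length, and $\square$ the empty string. A *path* is an infinite binary sequence $\omega=\omega_1\omega_2\cdots$, with prefixes $\omega_{1:n}$.

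A *forecasting system* $\psi$ assigns to each string $s$ a nonempty closed interval $\psi(s)\subseteq[0,1]$. It need not be computable. It is *precise* if every $\psi(s)$ is a single point. An interval is identified with the constant system taking that value.

A *test process* is a function $F$ from strings to $[0,\infty)$ with $F(\square)=1$. A real-valued function is *lower semicomputable* if it is the pointwise limit of a nondecreasing, uniformly recursive sequence of rational-valued functions. For $\mathrm R\in\{\mathrm{ML},\mathrm{wML},\mathrm C,\mathrm S\}$, the class $\mathscr F_{\mathrm R}$ is defined as follows.

* $\mathscr F_{\mathrm{ML}}$ consists of the lower semicomputable test processes.
* $\mathscr F_{\mathrm{wML}}$ consists of the test processes satisfying $F(sx)=F(s)D(s,x)$, for all $s$ and $x\in\{0,1\}$, with some nonnegative lower semicomputable *multiplier* $D$.
* $\mathscr F_{\mathrm C}=\mathscr F_{\mathrm S}$ consists of the positive, rational-valued, recursive test processes.

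Each class is countable, since each member is determined by a program.

The *drift* of $F$ at $s$ under probability $r$ is
$$d_rF(s)=rF(s1)+(1-r)F(s0)-F(s).$$
Call $F$ *$\psi$-legal at $s$* if $d_rF(s)\le0$ for all $r\in\psi(s)$. The drift is affine in $r$, so it suffices to check the endpoints of $\psi(s)$. An *R-test for $\psi$* is a member of $\mathscr F_{\mathrm R}$ that is $\psi$-legal at every string.

For $\mathrm R\ne\mathrm S$, a process $T$ *succeeds* on $\omega$ if $\limsup_nT(\omega_{1:n})=\infty$. For $\mathrm R=\mathrm S$, it succeeds if $\limsup_n[T(\omega_{1:n})-\tau(n)]\ge0$ for some computable, nondecreasing, unbounded $\tau\colon\mathbb N_0\to[0,\infty)$. A path is *R-random for $\psi$* if no R-test for $\psi$ succeeds on it. We write $\Omega_{\mathrm R}(\psi)$ for the set of such paths.

A *selection process* is a function $S$ from strings to $\{0,1\}$. It selects the bit $\varpi_{n+1}$ of a path $\varpi$ when $S(\varpi_{1:n})=1$. For a countable set $\mathscr S$ of selection processes and a closed interval $I$, the path $\varpi$ is *$\mathscr S$-random for $I$* if, whenever some $S\in\mathscr S$ selects infinitely many bits, the lower and upper limiting frequencies of ones among those bits lie in $I$.

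Finally, put
$$B_r(F)=\{n\ge0: d_rF(s)>0\text{ for some }s\text{ of length }n\},$$
and let $S_F^r$ be the selection process with $S^r_F(s)=1$ exactly when $|s|\in B_r(F)$.

**Theorem 1** ([1, Theorem 24]). *Let $\mathrm R\in\{\mathrm{ML},\mathrm{wML},\mathrm C,\mathrm S\}$, let $0\le p<q\le1$ be real numbers, and let $I\subseteq(0,1)$ be a closed interval. Let $\mathscr S$ be a countable set of selection processes containing $S_F^p$ and $S_F^q$ for every $F\in\mathscr F_{\mathrm R}$. Let $\varpi$ be any path that is $\mathscr S$-random for $I$, and define*
$$\varphi^\varpi_{p,q}(s)=\begin{cases}p&\text{if }\varpi_{|s|+1}=0,\\ q&\text{if }\varpi_{|s|+1}=1.\end{cases}$$
*Then $\Omega_{\mathrm R}(\varphi^\varpi_{p,q})=\Omega_{\mathrm R}([p,q])$.*

## 3. The proof

**Lemma 2 (discounting).** *Let $\psi$ be a forecasting system and $N\in\mathbb N_0$. If $T\in\mathscr F_{\mathrm R}$ is $\psi$-legal at all strings of length at least $N$, then $T$ succeeds on no path in $\Omega_{\mathrm R}(\psi)$.*

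*Proof.* We may assume that $T(s)=0$ implies $T(s0)=T(s1)=0$. This is automatic unless $\mathrm R=\mathrm{ML}$. In that case replace $T$ by the positive process $(1+T)/2$, which satisfies the same hypotheses and succeeds on the same paths.

Hence there is a rational $\varepsilon>0$ such that $\varepsilon T(sx)\le T(s)$ for the finitely many pairs $(s,x)$ with $|s|<N$. Put
$$T'(s)=\varepsilon^{\min(|s|,N)}\,T(s).$$
Then $T'\in\mathscr F_{\mathrm R}$, because $T'(\square)=1$ and we have only multiplied $T$ by a positive, rational-valued, recursive function. For wML the same is true of the multiplier, which becomes $\varepsilon D(s,x)$ when $|s|<N$ and is otherwise unchanged.

The process $T'$ never increases during the first $N$ steps, and it equals $\varepsilon^NT$ from time $N$ on. So $T'$ is an R-test for $\psi$, and it succeeds wherever $T$ does (for $\mathrm R=\mathrm S$, replace $\tau$ by $\varepsilon^N\tau$). ∎

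**Proof of Theorem 1.** Write $\varphi=\varphi^\varpi_{p,q}$. Every R-test for $[p,q]$ is an R-test for $\varphi$, so $\Omega_{\mathrm R}(\varphi)\subseteq\Omega_{\mathrm R}([p,q])$.

Conversely, let $T$ be an R-test for $\varphi$. At a time in $B_p(T)$ the forecast of $\varphi$ cannot be $p$, so $S_T^p$ selects only ones from $\varpi$. Likewise $S_T^q$ selects only zeros. Both processes belong to $\mathscr S$, and $0,1\notin I$, so $B_p(T)$ and $B_q(T)$ are finite. Thus $T$ is $[p,q]$-legal at all sufficiently long strings. By Lemma 2 it succeeds on no path in $\Omega_{\mathrm R}([p,q])$. Hence $\Omega_{\mathrm R}([p,q])\subseteq\Omega_{\mathrm R}(\varphi)$. ∎

The constants $N$ and $\varepsilon$ are simply written into the program for $T'$ and need not be found effectively. The proof therefore covers noncomputable $p$ and $q$. It also covers $p=0$ and $q=1$.

## 4. Existence without probability theory

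To show that an equivalent precise system exists, we do not need a random switching path. For any forecasting system $\psi$ and path $\varpi$, let $\psi^\varpi(s)$ be $\min\psi(s)$ if $\varpi_{|s|+1}=0$, and $\max\psi(s)$ otherwise. For $\psi=[p,q]$ this is $\varphi^\varpi_{p,q}$.

**Theorem 3.** *For every forecasting system $\psi$ there is a path $\varpi$ such that $\Omega_{\mathrm R}(\psi^\varpi)=\Omega_{\mathrm R}(\psi)$ for all four notions $\mathrm R$.*

*Proof.* List as $F_1,F_2,\ldots$ the members of $\bigcup_{\mathrm R}\mathscr F_{\mathrm R}$ that fail to be $\psi$-legal at infinitely many strings. Choose strings $s_1,s_2,\ldots$ of strictly increasing length such that $d_{r_k}F_k(s_k)>0$ for an endpoint $r_k$ of $\psi(s_k)$. Set the bit $\varpi_{|s_k|+1}$ so that $\psi^\varpi(s_k)=r_k$, and set the other bits arbitrarily.

No $F_k$ is a test for $\psi^\varpi$. So every R-test for $\psi^\varpi$ is $\psi$-legal at all but finitely many strings, and Lemma 2 gives $\Omega_{\mathrm R}(\psi)\subseteq\Omega_{\mathrm R}(\psi^\varpi)$. The reverse inclusion holds because every R-test for $\psi$ is an R-test for $\psi^\varpi$. ∎

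Taking $\psi=[p,q]$ gives [1, Corollary 9]. Tests for $\psi=[0,1]$ never increase, so that choice gives a precise system for which every path is random, as in [1, Corollary 12].

## 5. Supplement: which switching paths work

The proof of Theorem 1 uses only that $\varpi$ is not constant on certain infinite sets of times. We now show that a condition of this kind is also necessary. Nothing above depends on this section.

Call $\varpi$ *bi-immune* if $n\mapsto\varpi_{n+1}$ is constant on no infinite recursively enumerable set. It is equivalent to require this for infinite recursive sets, since every infinite recursively enumerable set has an infinite recursive subset.

We use two classical facts [6]. A nonnegative supermartingale converges almost surely to a finite limit, and so is almost surely bounded. Averages of bounded independent, identically distributed variables converge almost surely to their mean.

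**Proposition 4.** *Let $0\le p<q\le1$ be computable, and let $\mathrm R\in\{\mathrm{wML},\mathrm C,\mathrm S\}$. Then $\Omega_{\mathrm R}(\varphi^\varpi_{p,q})=\Omega_{\mathrm R}([p,q])$ if and only if $\varpi$ is bi-immune.*

*Proof.* Write $\varphi=\varphi^\varpi_{p,q}$. Suppose that $\varpi$ is bi-immune, and let $T$ be an R-test for $\varphi$. It has a nonnegative lower semicomputable multiplier $D$; for C and S, take $D(s,x)=T(sx)/T(s)$. We have
$$d_rT(s)>0\iff T(s)>0\ \text{ and }\ rD(s,1)+(1-r)D(s,0)>1.$$
For $r\in\{p,q\}$, both quantities on the right are lower semicomputable uniformly in $s$, being finite sums and products of nonnegative lower semicomputable quantities. So $B_p(T)$ and $B_q(T)$ are recursively enumerable. As in the proof of Theorem 1, $n\mapsto\varpi_{n+1}$ is constant on each. Both are therefore finite, and the equality follows from Lemma 2 as before.

Now suppose that $\varpi$ is not bi-immune. Then $\varphi$ takes a fixed value $a\in\{p,q\}$ at all times in some infinite recursive set $A$. Let $b$ be the other endpoint, and choose a rational $m\in(p,q)$. For a sufficiently small nonzero rational $\lambda$ with the sign of $b-a$, the function $g(x)=1+\lambda(x-m)$ is positive on $\{0,1\}$ and satisfies
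$$a\,g(1)+(1-a)\,g(0)=1+\lambda(a-m)<1,$$
$$\gamma:=b\log g(1)+(1-b)\log g(0)=\lambda(b-m)+O(\lambda^2)>0.$$
By the first inequality,
$$T(s)=\prod_{n\in A,\ n<|s|}g(s_{n+1})$$
is an R-test for $\varphi$.

Draw the bits of $\omega$ independently, each equal to $1$ with probability $b$. Each of the countably many R-tests for $[p,q]$ is a nonnegative supermartingale under this law. So almost surely all of them are bounded on $\omega$, and $\omega\in\Omega_{\mathrm R}([p,q])$.

On the other hand, $\tau(n)=|A\cap[0,n)|$ is computable, nondecreasing and unbounded, and almost surely $\log T(\omega_{1:n})/\tau(n)\to\gamma>0$. Hence $T(\omega_{1:n})-\tau(n)\to\infty$, so $T$ succeeds on $\omega$. Almost every $\omega$ therefore lies in $\Omega_{\mathrm R}([p,q])\setminus\Omega_{\mathrm R}(\varphi)$. ∎
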